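\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\widetilde\varphi}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\osc}{osc}

\title{Subellipticity of quasihomogeneous systems of complex vector fields: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derridj and Helffer gave sufficient conditions for the microlocal subellipticity of the system
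$$L_j=\frac{\pa}{\pa y_j}+i\frac{\pa\varphi}{\pa y_j}(y)\frac{\pa}{\pa x},\qquad j=1,\dots,n,$$
when $\varphi$ is a quasihomogeneous $C^1$ function of two variables. For all such functions, and for every exponent of subellipticity, we give an explicit necessary and sufficient condition. We deduce that in this class the Jacobian bound can be dropped from Derridj's escape criterion, and that what remains of the criterion is also necessary, up to the endpoint exponent. In any dimension we reduce subellipticity to an estimate near the zeros of $\varphi$ on the sphere. For quasihomogeneous polynomials we compute the best exponent when $n=2$. When $n\ge3$ we show that hypoellipticity implies an $L^2$ estimate without loss of derivatives, and in general nothing better.
\end{abstract}

\section{Introduction and main results}
\subsection{Preliminaries}
Let $\varphi\in C^1(\R^n;\R)$, $n\geq 2$. We study near the origin the vector fields
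\begin{equation}\label{sys}
L_j=\frac{\pa}{\pa y_j}+i\frac{\pa\varphi}{\pa y_j}(y)\frac{\pa}{\pa x},\qquad j=1,\dots,n,\quad y\in\R^n,\ x\in\R .
\end{equation}
For a real $C^1$ function $G$ and an open subset $U$ of a Riemannian manifold, put
$$
d_Gu=\nabla u-u\nabla G=e^{G}\nabla(e^{-G}u),\qquad \mu(U,G)=\inf_{u\ne0}\frac{\|d_Gu\|}{\|u\|}.
$$
Norms are $L^2$ norms, and $\|u\|_F$ is the norm in $L^2(F)$. Test functions are always real, Lipschitz and compactly supported, here in $U$. We set $\mu(\emptyset,G)=+\infty$.

The Fourier transform in $x$ turns \eqref{sys} into $d_{\xi\varphi}$. So microlocal $\sigma$-subellipticity in $\{\xi>0\}$ means that, for some neighborhood $\omega$ of $0$,
\begin{equation}\tag{$S_\sigma$}
\xi^\sigma\|u\|\le C\|d_{\xi\varphi}u\|\qquad\text{for all $\xi>0$ and all $u$ supported in $\omega$.}
\end{equation}
For $\sigma\ge0$ only large $\xi$ matter, by Poincar\'e's inequality, and $\sigma>1$ is impossible. The direction $\{\xi<0\}$ corresponds to $-\varphi$.

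These systems were introduced by Tr\`eves \cite{Tr}. For analytic $\varphi$, Maire \cite{Ma} proved microlocal hypoellipticity in $\{\xi>0\}$ when $\varphi$ has no local maximum (strict or not). Journ\'e and Tr\'epreau \cite{JT} found polynomials in two variables without local maximum for which even $(S_0)$ fails. Derridj \cite{De} obtained $(S_\sigma)$ from a family of escaping curves whose Jacobian is bounded below. Derridj and Helffer \cite{DH1} constructed such families for a class of quasihomogeneous $C^1$ functions on $\R^2$, and then \cite{DH2} proved subellipticity for analytic quasihomogeneous functions on $\R^2$ without local maximum. For the stronger maximal estimates and the link with Witten Laplacians, see Helffer--Nier \cite{HN} and Li--Xu \cite{LX}.

\subsection{The main results}
Fix weights $1=\ell_1\le\dots\le\ell_n$ and put $h_\lambda y=(\lambda^{\ell_1}y_1,\dots,\lambda^{\ell_n}y_n)$. Our only standing hypothesis is
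\begin{equation}\label{qh}
\varphi\in C^1(\R^n;\R),\qquad \varphi(h_\lambda y)=\lambda^m\varphi(y)\quad(\lambda>0),\qquad m>1 .
\end{equation}
(If $m\le1$, then $\varphi$ is linear.) We denote by $\tp$ the restriction of $\varphi$ to the \emph{Euclidean} unit sphere $\cS$. For $n=2$ we write $y=(t,s)$ and $\ell=\ell_2$. By dilation, $(S_\sigma)$ for one $\omega$ implies $(S_\sigma)$ for every bounded $\omega$.

In the plane, the relevant condition involves only integrals of $e^{\pm2\xi\varphi}$ with respect to arc length.

\begin{assumption}[$M_\sigma$]
There are $\eps,C>0$ with the following property. Let $\xi>0$ and $0<R\le1$. Let $I$ be an arc of the circle $\{|y|=R\}$ on which $|\varphi|<\eps R\,\xi^{\sigma-1}$, divided into three consecutive arcs $I_1,I_2,I_3$. Then
$$
\int_{I_2}e^{2\xi\varphi}\ \cdot\ \min\Big(\int_{I_1}e^{-2\xi\varphi},\int_{I_3}e^{-2\xi\varphi}\Big)\le C\,\xi^{-2\sigma}.
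$$
\end{assumption}

\begin{theorem}\label{main}
Let $n=2$ and $0<\sigma\le1$. Then $(S_\sigma)$ holds if and only if $\varphi$ takes a positive value and satisfies $(M_\sigma)$. If $\sigma\le1/m$, it suffices to verify $(M_\sigma)$ for $R=1$.
\end{theorem}

The next condition is Derridj's criterion with no requirement on the way the curves depend on their initial points. In particular there is no Jacobian.

\begin{assumption}[$E_\alpha$]
There are $c,\tau_0>0$ such that every $y$ near $0$ is the initial point of a $1$-Lipschitz curve $\gamma:[0,\tau_0]\to\R^n$ with $\varphi(\gamma(\tau))-\varphi(y)\ge c\,\tau^\alpha$.
\end{assumption}

\begin{theorem}\label{curves}
Let $n=2$ and $\alpha\ge1$. Then $(E_\alpha)$ implies $(S_{1/\alpha})$, and $(S_{1/\alpha})$ implies $(E_\beta)$ for every $\beta>\alpha$.
\end{theorem}

Subellipticity can also be read on the graph of $\tp$. For $0<\sigma<1$, consider the following inequalities, required uniformly for all closed arcs $I\subset\cS$:
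\begin{gather}
\osc_I\tp+|I|\max_I|\tp|\ge c\,|I|^{1/\sigma},\tag{$F_\sigma$}\\
\max_I\tp-\max_{\pa I}\tp\le C\,\big|\max_I\tp\big|^{1/(1-\sigma)}.\tag{$P_\sigma$}
\end{gather}
The first limits the flatness of $\tp$ near its zeros, and the second the size of its peaks there. Both become weaker as $\sigma$ decreases.

\begin{corollary}\label{graph}
Let $n=2$ and $0<\sigma<1$. If $\sigma\le1/m$, if $\varphi$ takes a positive value and if $(F_\sigma)$ and $(P_\sigma)$ hold, then $(S_\sigma)$ holds. Conversely, $(S_\sigma)$ implies $(F_\sigma)$, and $(P_{\sigma'})$ for all $0<\sigma'<\sigma$. Hence the system is microlocally subelliptic in $\{\xi>0\}$ if and only if $\varphi$ takes a positive value and $(F_\sigma)$, $(P_\sigma)$ hold for some $\sigma>0$.
\end{corollary}

Part of the proof works in any dimension.

\begin{theorem}\label{sphere}
Let $n\ge2$ and $0<\sigma\le1/m$. Then $(S_\sigma)$ holds if and only if $\varphi$ takes a positive value and there is $\eps>0$ such that
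\begin{equation}\label{Dsph}
\mu\big(\{\theta\in\cS:|\tp(\theta)|<\eps\xi^{\sigma-1}\},\,\xi\tp\big)\ge\eps\xi^\sigma\qquad\text{whenever }\eps\xi^\sigma\ge1 .
\end{equation}
\end{theorem}

\begin{remarks}\label{rem}~
\begin{enumerate}
\item[(i)] The main theorem of \cite{DH1} gives $\sigma=1/\max(m,p)$ when $m\ge2\ell$ and a hypothesis $(H2)$ with five items holds. Three of the items say that $\tp$ is not everywhere negative, that no zero is a local maximum, and that
\begin{equation}\label{H2v}
|\tp(\theta)-\tp(\theta')|\ge c|\theta-\theta'|^p
\end{equation}
for $\theta,\theta'$ near a zero and on the same side of it. (The curve $|t|^{2\ell}+s^2=1$ used there projects onto $\cS$, along the dilations, in a bi-Lipschitz way.) These three items already imply the hypotheses of Corollary~\ref{graph} with the same $\sigma$; see Subsection~\ref{ssgraph}. So the two items on the shape of $\tp$ between its zeros are superfluous, and so is $m\ge2\ell$. In particular negative local maxima of $\tp$, left open in \cite{DH1} and covered by \cite{DH2} for analytic $\varphi$, are allowed.
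\item[(ii)] Our results also cover functions which oscillate infinitely often near a zero (Example~\ref{ex}), and exponents larger than $1/m$.
\item[(iii)] For polynomials without local maximum, Theorem~\ref{poly2} gives the best exponent when $n=2$. For $n\ge3$, Theorem~\ref{polyn} and Proposition~\ref{counter} show that the best exponent valid for the whole class is exactly $0$.
\end{enumerate}
\end{remarks}

\paragraph{Organization of the paper}~\\
Section~\ref{s1d} collects inequalities on an interval, and Section~\ref{sqh} relates the problem to hypersurfaces transversal to the dilations. The necessary conditions are proved in Section~\ref{snec}. Sufficiency is proved in Section~\ref{ssmall} for $\sigma\le1/m$ and in Section~\ref{slarge} for $\sigma>1/m$. Theorem~\ref{curves} and Corollary~\ref{graph} are deduced in Section~\ref{sappl}, and Section~\ref{san} treats the analytic case. A truncation lemma is proved in the appendix.

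\section{Criteria in one variable}\label{s1d}
In this section $I=(a,b)$ is bounded and $G\in C^1(\overline I)$. Comparison with a constant weight gives
\begin{equation}\label{triv}
e^{-\osc_IG}\,\pi/|I|\le\mu(I,G)\le e^{\osc_IG}\,\pi/|I| .
\end{equation}

\subsection{Hardy's inequality}
The following form of Muckenhoupt's criterion is classical.

\begin{lemma}\label{muck}
Let $B=\sup_{a<z<z'<b}\int_z^{z'}e^{2G}\cdot\min\big(\int_a^ze^{-2G},\int_{z'}^be^{-2G}\big)$. Then $B/2\le\mu(I,G)^{-2}\le4B$.
\end{lemma}
\begin{proof}
Write $u=e^Gv$. For the first inequality take $v(a)=v(b)=0$, $v=1$ on $[z,z']$, and $v'$ proportional to $e^{-2G}$ on each remaining interval. For the second, choose $z_0$ with $\int_a^{z_0}e^{-2G}=\int_{z_0}^be^{-2G}$. Then $\int_z^{z_0}e^{2G}\int_a^ze^{-2G}\le B$ for $a<z<z_0$. By Muckenhoupt's theorem \cite{Mu}, this bound implies $\int_a^{z_0}v^2e^{2G}\le4B\int_a^{z_0}v'^2e^{2G}$ when $v(a)=0$. The interval $(z_0,b)$ is symmetric.
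\end{proof}

\begin{lemma}\label{kernel}
Let $F\subset I$ be measurable and $\delta>0$. Suppose that for each $z\in F$ the inequality
\begin{equation}\label{climb}
G(z')-G(z)\ge|z'-z|/\delta-2
\end{equation}
holds for all $z'$ in one of the two components of $I\setminus\{z\}$. Then $\|u\|_F\le2e^2\delta\|d_Gu\|$ for $u$ supported in $I$.
\end{lemma}
\begin{proof}
Integrating $(e^{-G}u)'$ over that component gives
$|u(z)|\le e^2\int_Ie^{-|z-z'|/\delta}|d_Gu(z')|\,dz'$. Apply Young's inequality.
\end{proof}

\subsection{Almost quasiconvex weights}
A continuous function $G$ on $\overline I$ is \emph{quasiconvex} if $\max_JG=\max_{\pa J}G$ for every compact interval $J\subset\overline I$. We call it \emph{almost quasiconvex} if $\max_JG\le\max_{\pa J}G+1$ for every such $J$.

\begin{lemma}\label{qc}
{\rm(a)} If $G$ is almost quasiconvex and $\osc_JG\ge2$ for every subinterval $J$ of length $\delta$, then $\mu(I,G)\ge(2e^2\delta)^{-1}$. In particular, $\mu(I,G)\ge(2e^2|I|)^{-1}$ for every almost quasiconvex $G$.

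{\rm(b)} Let $I=(-2,2)$ and $N\ge3$. Suppose that $\overline G=\max(-N,\min(G,N))$ is almost quasiconvex and that $\mu(\{|G|<N\},G)\ge N$. Then, for $u$ supported in $I$ and with an absolute constant $C$,
\begin{equation}\label{slice}
N\|u\|^2\le C\Big(N^{-1}\|d_Gu\|^2+\int|G|\,u^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
(a) Let $z_0\in\overline I$ be a minimum point of $G$, and let $H(z)$ be the maximum of $G$ between $z_0$ and $z$. Then $G\le H\le G+1$. As one moves away from $z_0$, $H$ is nondecreasing and gains at least $1$ on each interval of length $\delta$. So \eqref{climb} holds on the side of $z$ away from $z_0$, and Lemma~\ref{kernel} applies. For $\delta>|I|$ the hypothesis on the oscillation is empty, which gives the last assertion.

(b) Put $\delta=30/N$. By \eqref{triv}, $\osc_JG\ge2$ on each interval $J\subset\{|G|<N\}$ of length $\delta$. Define $z_0$ and $H$ from $\overline G$. Let $|G(z)|\le N/2$, and let $z'$ lie on the side of $z$ away from $z_0$. Between $z$ and $z'$ we have $\overline G\ge G(z)-1>-N$, hence $G\ge\overline G\ge H-1$. If $H(z')<N$, then $|G|<N$ between $z$ and $z'$, and \eqref{climb} follows as in (a). If $H(z')=N$, then $G(z')-G(z)\ge N/2-1$, and \eqref{climb} holds because $|z'-z|\le4$. Thus $\|u\|_{\{|G|\le N/2\}}\le CN^{-1}\|d_Gu\|$. On the rest of $I$ we have $N\le2|G|$.
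\end{proof}

\section{Use of the quasihomogeneous structure}\label{sqh}
\subsection{Transversal sections}
Let $X=\sum\ell_jy_j\pa_j$ and $Q=\sum\ell_j$, so that $X\varphi=m\varphi$. A \emph{section} $\Sigma$ is the sphere $\cS$ or, when $n=2$, one of the four segments $\{t=\pm1,\,|s|<2\}$, $\{s=\pm1,\,|t|<2\}$. It is uniformly transversal to $X$. Thus $(r,\theta)\mapsto h_{e^r}\theta$ is a diffeomorphism of $(-1,1)\times\Sigma$ onto its image, and its differential and the inverse differential are bounded.

Given $\sigma,\eps,R,\xi>0$, we use from now on the notation
\begin{equation}\label{GN}
G(\theta)=\xi\varphi(R\theta)\quad(\theta\in\Sigma),\qquad N=\eps R\,\xi^\sigma .
\end{equation}
Since $h_\lambda$ commutes with Euclidean homotheties,
\begin{equation}\label{product}
\xi\varphi(R\,h_{e^r}\theta)=e^{mr}G(\theta).
\end{equation}
We say that $(D_\sigma)$ holds on $\Sigma$ for a given set of radii if there is $\eps>0$ such that, for these $R$,
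\begin{equation}\tag{$D_\sigma$}
\mu(\{\theta\in\Sigma:|G(\theta)|<N\},G)\ge N\qquad\text{whenever }N\ge1 .
\end{equation}
It then holds for every smaller $\eps$. Condition \eqref{Dsph} is $(D_\sigma)$ on $\cS$ for $R=1$.

\begin{lemma}\label{restrict}
Suppose that $\xi^\sigma\|u\|\le C_0\|d_{\xi\varphi}u\|$ for all $\xi>0$ and all $u$ supported in
$$W_\xi=\{y:\ |y|<R_1,\ \max(1,|\xi\varphi(y)|)<\eps_0|y|\xi^\sigma\}.$$
Then $(D_\sigma)$ holds on every section for $R\le R_1/C_1$, where $C_1$ depends only on the weights.
\end{lemma}
\begin{proof}
Fix $0\ne\chi\in C_0^\infty(-1,1)$. Let $N\ge1$ and let $v$ be supported in $\{|G|<N\}$. Define $u(y)=e^{\xi\varphi(y)}\chi(Nr)v(\theta)$ for $y=Rh_{e^r}\theta$. On its support $R/C_1<|y|<C_1R$, and \eqref{product} gives $|\xi\varphi|\le e^mN$ and $|\xi\varphi-G|\le e^m$. For small $\eps$ the support therefore lies in $W_\xi$, and we obtain
$$R\xi^\sigma\|e^Gv\|\le C\big(\|e^G\nabla v\|+N\|e^Gv\|\big)$$
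with $C$ independent of $\eps$. As $R\xi^\sigma=N/\eps$, it remains to take $\eps\le1/(2C)$.
\end{proof}

\begin{lemma}\label{equiv}
Let $n=2$. For any set of radii in $(0,1]$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $(M_\sigma)$;
\item[\rm(b)] there are $\eps,c>0$ such that $\mu(I,G)\ge cR\xi^\sigma$ whenever $N\ge1$ and $I\subset\cS$ is an open arc on which $|G|<N$;
\item[\rm(c)] $(D_\sigma)$ on $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{muck} and scaling, (a) is (b) without the restriction $N\ge1$. The case $N<1$ is automatic by \eqref{triv}. Clearly (c) implies (b). Given (b), a fixed partition of unity subordinate to two arcs gives $cR\xi^\sigma\|u\|\le2\|d_Gu\|+C\|u\|$ for $u$ supported in $\{|G|<N\}$. This yields (c) with a smaller $\eps$.
\end{proof}

\subsection{The region where $|\varphi|$ is large}
The restriction on supports in $(D_\sigma)$ cannot be removed by a cutoff in $G/N$ alone, because $\nabla G$ may be very large. The next lemma, proved in the appendix, removes it.

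\begin{lemma}\label{glue}
There is $C_n$ with the following property. Let $G\in C^1(\cS)$, $|\nabla G|\le\Lambda$ and $N\ge C_n\log(2+\Lambda)$. If $\mu(\{|G|<N\},G)\ge N$, then \eqref{slice} holds for all Lipschitz functions $u$ on $\cS$.
\end{lemma}

The last term of \eqref{slice} will be controlled along the orbits of the dilations.

\begin{lemma}\label{euler}
Let $\kappa>0$, and let $u$ be supported in $\R^n\setminus\{0\}$ and satisfy
\begin{equation}\label{pre}
\kappa\|u\|^2\le C_0\Big(\kappa^{-1}\|d_{\xi\varphi}u\|^2+\int\frac{|\xi\varphi|}{|y|}\,u^2\Big).
\end{equation}
Then, with $C$ depending only on $C_0$, $m$ and the weights,
\begin{equation}\label{post}
\kappa\|u\|\le C\big(\|d_{\xi\varphi}u\|+\big\|u/|y|\big\|\big).
\end{equation}
\end{lemma}
\begin{proof}
The sign of $\varphi$ is constant on each orbit. Integration by parts along the orbits gives
$$
m\int\frac{|\xi\varphi|}{|y|}u^2=-\int\operatorname{sgn}\varphi\,\Big(u\,\frac X{|y|}\cdot d_{\xi\varphi}u+\frac{u^2}2\operatorname{div}\frac X{|y|}\Big).
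$$
The right side is at most $C\|u\|(\|d_{\xi\varphi}u\|+\|u/|y|\|)$. Insert this in \eqref{pre}.
\end{proof}

\section{Analysis of the necessary conditions}\label{snec}
\subsection{Construction of escaping curves}
We use an exponential weight, as in Agmon's estimates.

\begin{proposition}\label{necE}
In any dimension, $(S_\sigma)$ with $0<\sigma\le1$ implies $(E_\beta)$ for all $\beta>1/\sigma$.
\end{proposition}
\begin{proof}
\emph{Step 1: one scale.} We claim that for small $\eta>0$ every $y$ with $|y|\le2$ is the initial point of a path of length at most $l=\eta^{1/\beta}$, along which $\varphi\ge\varphi(y)-\eta$, and at whose end $\varphi\ge\varphi(y)+4\eta$.

Suppose that there is no such path. Let $\psi=\varphi-\varphi(y)$, let $U$ be the component of $\{\psi>-\eta\}$ containing $y$, and let $D$ be the geodesic distance to $y$ in $U$. Then $\psi\le4\eta$ on $\{D<l\}$. Put $H=\log^2\eta$, $\xi=H/\eta$ and $k=5H/l$, so that $k=o(\xi^\sigma)$ as $\eta\to0$. Let
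$$u=\big(e^{\xi\psi}-e^{-H/2}\big)_+\big(e^{-kD}-e^{-kl}\big)_+\ \text{ on }U,\qquad u=0\ \text{ elsewhere}.$$
This function vanishes near $\pa U$, is Lipschitz, and is supported in the closed ball of center $y$ and radius $l$. It is bounded below on a ball of radius $c/\xi$, so $\|u\|\ge c\xi^{-n/2}$. Moreover
$$|d_{\xi\varphi}u|\le C\xi e^{-H/2}+ku+ke^{4H-kl}.$$
Since $kl=5H$ and $e^{-H/2}$ decays faster than any power of $\xi$, we get $\|d_{\xi\varphi}u\|\le2k\|u\|$. For small $\eta$, uniformly in $y$, this contradicts $(S_\sigma)$ on the ball of radius $3$.

\emph{Step 2: concatenation.} Let $\eta_j=2^{-j}$ and $T_j=\sum_{i\ge j}\eta_i^{1/\beta}$. Fix a large $j_0$ and let $|y|\le1$. For $J>j_0$, define a $1$-Lipschitz curve $\gamma_J$ as follows. It equals $y$ on $[0,T_{J+1}]$. On $[T_{j+1},T_j]$, for $j=J,J-1,\dots,j_0$, it follows a path of Step 1 with $\eta=\eta_j$. For $j<J$ we have on this interval
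$$\varphi(\gamma_J(\tau))-\varphi(y)\ge4\eta_{j+1}-\eta_j=\eta_j\ge c\,\tau^\beta .$$
Let $J\to\infty$ and use Ascoli's theorem.
\end{proof}

Taking $y=0$, we see that $(S_\sigma)$ forces $\varphi$ to take a positive value. By Lemma~\ref{restrict} with $R_1=C_1$, it also implies $(D_\sigma)$ on $\cS$ for $R\le1$. With Lemma~\ref{equiv}, this proves the necessity in Theorems~\ref{main} and~\ref{sphere}.

\subsection{Control of the peaks}
\begin{lemma}\label{peaks}
Let $n=2$ and $0<\sigma'<\sigma\le1$. If $(D_\sigma)$ holds on a section $\Sigma$ for one radius $R$, then $f=\varphi(R\,\cdot)$ satisfies $(P_{\sigma'})$ on the compact arcs of $\Sigma$.
\end{lemma}
\begin{proof}
Otherwise, since $f$ is bounded, there are arbitrarily small $\eta>0$ and arcs $I$ such that, with $M=\max_If$,
$$|M|^{1/(1-\sigma')}\le\eta\le M-\max_{\pa I}f .$$
Let $J\subset I$ be the component of $\{f>M-\eta\}$ containing a maximum point of $f|_I$, and let $\xi=\eta^{-1}\log^2\eta$. For small $\eta$ we have $|f|\le\eta^{1-\sigma'}+\eta<\eps R\xi^{\sigma-1}$ on $J$. The function $u=(e^{\xi(f-M)}-e^{-\xi\eta/2})_+\mathbf 1_J$ is compactly supported in $J$. It satisfies $\|u\|\ge c\xi^{-1/2}$ and $\|d_{\xi f}u\|\le C\xi e^{-\xi\eta/2}$. Hence $\mu(J,\xi f)\to0$, contrary to $(D_\sigma)$.
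\end{proof}

\section{Analysis of the case $\sigma\le1/m$}\label{ssmall}
Write $y=h_\rho\theta$ with $\rho>0$ and $\theta\in\cS$. Then $dy$ is comparable to $\rho^{Q-1}d\rho\,d\theta$. Put $\langle\rho\rangle=\max(1,\rho)$ and
$$\cE(u)=\sum_j\int\langle\rho\rangle^{2\ell_j-2}\,|\pa_ju-u\,\pa_j\varphi|^2\,dy .$$
To prove $(S_\sigma)$, for any $\sigma\ge0$, it is enough to show that
\begin{equation}\label{goal}
T^{2m\sigma-2}\|u\|^2\le C\,\cE(u)\qquad\text{for $T\ge1$ and $u$ supported in }\{\rho<T\}.
\end{equation}
Indeed, let $w$ be supported in the unit ball, $\xi=T^m$ and $u=w\circ h_{1/T}$. Then $\|u\|^2=T^Q\|w\|^2$, and $\cE(u)\le T^{Q-2}\|d_{\xi\varphi}w\|^2$ because all $\ell_j\ge1$.

\begin{lemma}\label{core}
If $\varphi$ takes a positive value, then $\|u\|_B^2\le C_B\,\cE(u)$ for every ball $B$ and every test function $u$ on $\R^n$.
\end{lemma}
\begin{proof}
Let $v=e^{-\varphi}u$, and let $U\subset\cS$ be a nonempty open set on which $\tp\ge c>0$. For $\theta\in U$ and $1\le\rho\le2$, the Cauchy--Schwarz inequality gives
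$$
|v(h_\rho\theta)|^2\le\Big(\int_1^\infty|Xv|(h_\lambda\theta)\frac{d\lambda}\lambda\Big)^2\le C\int_1^\infty\lambda^{-2}\big(|Xv|^2e^{2\varphi}\big)(h_\lambda\theta)\,\lambda^{Q-1}d\lambda .
$$
Since $|y_j|\le\lambda^{\ell_j}$ at $y=h_\lambda\theta$, the integral of the right side over $U$ is at most $C\cE(u)$. So $\cE(u)$ controls $\int v^2$ on a fixed open set. It also controls $\int|\nabla v|^2$ on any fixed ball, and Poincar\'e's inequality concludes.
\end{proof}

\begin{proof}[Sufficiency in Theorem~\ref{sphere}]
By \eqref{Dsph} and Lemma~\ref{glue}, inequality \eqref{slice} holds on $\cS$ with $G=\xi\tp$ and $N=\eps\xi^\sigma$ for large $\xi$. Let $u$ be supported in $\{1/2<\rho<2\}$. Apply this to $u\circ h_\rho$, with $\xi\rho^m$ in place of $\xi$, and integrate in $\rho$. We get \eqref{pre} with $\kappa=\xi^\sigma$, and Lemma~\ref{euler} gives
\begin{equation}\label{shell}
\xi^\sigma\|u\|\le C(\|d_{\xi\varphi}u\|+\|u\|).
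\end{equation}
For bounded $\xi$ this is trivial.

We now use a dyadic decomposition, as is done for homogeneous potentials in \cite{HN}. Take $\sum_{k\ge0}\chi_k^2=1$, with $\chi_0$ supported in $\{\rho<2\}$, $\chi_k$ supported in $A_k=\{2^{k-1}<\rho<2^{k+1}\}$ for $k\ge1$, and $|\pa_j\chi_k|\le C2^{-k\ell_j}$. For any test function $u$ and $k\ge1$, apply \eqref{shell} to $(\chi_ku)\circ h_{2^k}$ with $\xi=2^{km}$:
$$2^{km\sigma}\|\chi_ku\|\le C\sum_j2^{k\ell_j}\|\pa_ju-u\pa_j\varphi\|_{A_k}+C\|u\|_{A_k}.$$
Multiply by $2^{-k}$, square and sum. This gives
$$\int\langle\rho\rangle^{2m\sigma-2}u^2\le C\,\cE(u)+C\int\langle\rho\rangle^{-2}u^2 .$$
Outside a fixed ball the last integral is absorbed by the left side, since $\sigma>0$. Inside that ball we use Lemma~\ref{core}. As $m\sigma\le1$, \eqref{goal} follows.
\end{proof}

By Lemma~\ref{equiv}, this also proves Theorem~\ref{main} for $\sigma\le1/m$.

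\section{Analysis of the case $\sigma>1/m$}\label{slarge}
Let $n=2$ and $1/m<\sigma\le1$, and assume $(M_\sigma)$. Then $(D_\sigma)$ holds on $\cS$ for $R\le1$. Integrating in $R$, we obtain the hypothesis of Lemma~\ref{restrict} with $R_1=1$. So $(D_\sigma)$ also holds on the four segments for $R\le R_0=1/C_1$. We fix a common $\eps$ and take $\xi$ large.

\paragraph{Step 1: $\ell>1$, and $\varphi(t,\cdot)$ is quasiconvex for every $t$.}~\\
If $\ell=1$, take $R=\xi^{-1/m}$. On $\cS$ the function $G=\tp$ is then fixed while $N\to\infty$, which contradicts $(D_\sigma)$. So $\ell>1$.

Suppose that $f=\varphi(\pm1,\cdot)$ satisfies $\max_Jf>\max_{\pa J}f$ on some compact interval $J$. Let $\chi$ be supported in the interior of $J$ and equal to $1$ near the maximum points of $f|_J$. The test function $\chi e^{\Lambda f}$ gives $\mu(\operatorname{int}J,\Lambda f)\le Ce^{-c\Lambda}$. Choose $R$ so that $\Lambda=\xi R^m$ equals $\log^2\xi$. On the corresponding vertical section, $G(s)=\Lambda f(R^{1-\ell}s)$ and $N\ge\eps\xi^{\sigma-1/m}$. The interval $R^{\ell-1}J$ thus lies in $\{|G|<N\}$, and $(D_\sigma)$ gives $N\le CR^{1-\ell}e^{-c\Lambda}\to0$, which is absurd. Hence $\varphi(\pm1,\cdot)$ is quasiconvex. By \eqref{qh} and continuity, so is every $\varphi(t,\cdot)$.

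\paragraph{Step 2: the horizontal sections for small $R$.}~\\
Let $3\le N\le\log^2\xi$. We claim that the truncation $\overline G$ of Lemma~\ref{qc}(b) is almost quasiconvex on the horizontal sections. Put $f(t)=\varphi(R_0t,\pm R_0)$ and $\lambda=(R/R_0)^{1/\ell}$. Then
$$G(t)=\xi\lambda^mf(\zeta t),\qquad\zeta=\lambda^{\ell-1}\le\xi^{-c}.$$
For a compact interval $J\subset[-2,2]$ and $M=\max_JG$, we have
$$M-\max_{\pa J}G\le C\zeta^{c'}|M|\le|M|/N$$
with some $c'>0$. If $f(0)\ne0$, the first inequality holds because $f$ is Lipschitz. If $f(0)=0$, it follows from Lemma~\ref{peaks} and $|f(\zeta t)|\le C\zeta$. Consequently $\max_{\pa J}G\ge\min(M,N)-1$ when $M\ge-N$. When $M<-N$, $\overline G$ is constant on $J$. This proves the claim.

\paragraph{Step 3: the estimate outside a small disk.}~\\
Put $\kappa=\xi^\sigma$. With the notation \eqref{GN}, inequality \eqref{slice} holds
\begin{itemize}
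\item on $\cS$, if $R\le1$ and $N\ge\frac12\log^2\xi$, by Lemma~\ref{glue} with $\Lambda=C\xi$;
\item on each of the four segments, if $3\le N\le\log^2\xi$, by Steps 1 and 2 and Lemma~\ref{qc}(b).
\end{itemize}
In each case, apply it to $u(R\,\cdot)$ and integrate in $R$. This gives \eqref{pre}, hence \eqref{post}, for $u$ supported in the corresponding annulus or truncated cone. These five sets cover $\Omega_\xi=\{10/(\eps\kappa)\le|y|<1\}$, and there is a subordinate partition of unity on $\Omega_\xi$ with gradients $O(1/|y|)$, uniformly in $\xi$. Thus \eqref{post} holds for all $u$ supported in $\Omega_\xi$.

\paragraph{Step 4: the small disk.}~\\
Let $u$ be supported in the unit disk, and let $K\ge10/\eps$. Cutting off between the radii $K/\kappa$ and $2K/\kappa$, we deduce from Step 3 that
$$\|u\|_{\{|y|\ge2K/\kappa\}}\le C\kappa^{-1}\|d_{\xi\varphi}u\|+CK^{-1}\|u\| .$$
By Step 1 and Lemma~\ref{qc}(a) on vertical lines, $\|w\|\le Cr\|d_{\xi\varphi}w\|$ for $w$ supported in a disk of radius $r$. Cutting off between $2K/\kappa$ and $4K/\kappa$, we get
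$$\|u\|_{\{|y|\le2K/\kappa\}}\le CK\kappa^{-1}\|d_{\xi\varphi}u\|+C\|u\|_{\{|y|\ge2K/\kappa\}} .$$
The constants do not depend on $K$. For $K$ large and fixed, these two inequalities give $(S_\sigma)$. The proof of Theorem~\ref{main} is complete.\qed

\section{Geometric forms of the criterion}\label{sappl}
\subsection{Proof of Theorem~\ref{curves}}
The second assertion is Proposition~\ref{necE}. Assume $(E_\alpha)$. By dilation it holds, with other constants, for all $|y|\le1$. The curve starting at $0$ shows that $\varphi$ takes a positive value. We verify Lemma~\ref{equiv}(b) for $R\le1$ and $\sigma=1/\alpha$.

Choose $K$ with $cK^\alpha=2$. Let $N\ge1$ and $\tau_1=K\xi^{-\sigma}=K\eps R/N$, so that $\tau_1\le\tau_0$ for small $\eps$. Let $I\subset\cS$ be an open arc on which $|G|<N$, let $z\in I$, and let $\gamma$ be the curve starting at $Rz$. For $\tau\le\tau_1$ write $\gamma(\tau)=R\,h_{e^{r(\tau)}}\theta(\tau)$. Both $|r(\tau)|$ and the length of the path $\theta$ are at most $\delta=CK\eps/N$. As long as $\theta(\tau)\in\overline I$, \eqref{product} gives
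$$|\xi\varphi(\gamma(\tau))-G(\theta(\tau))|\le|e^{mr(\tau)}-1|\,N\le1,$$
if $\eps$ is small. So there is a path from $z$ in $\overline I$, of length at most $\delta$, along which $G\ge G(z)-1$, and which stops either at an end of $I$ or at a point where $G\ge G(z)+1$.

Repeat this construction. Since $G$ is bounded, we reach an end of $I$ after finitely many steps. During the $j$-th step, $G\ge G(z)+j-2$ and the distance to $z$ in $I$ is at most $j\delta$. The whole path covers one component of $I\setminus\{z\}$, on which \eqref{climb} therefore holds. Lemma~\ref{kernel} gives $\mu(I,G)\ge(2e^2\delta)^{-1}=c'R\xi^\sigma$, and Theorem~\ref{main} applies.\qed

\subsection{Proof of Corollary~\ref{graph} and examples}\label{ssgraph}
Take $R=1$. Assume $(F_\sigma)$ and $(P_\sigma)$, and let $|G|<N$ on an arc $I$. For a closed subarc $J$, $(P_\sigma)$ gives $\max_JG-\max_{\pa J}G\le C\eps^{1/(1-\sigma)}$. If $|J|=K\xi^{-\sigma}$, then $(F_\sigma)$ gives $\osc_JG\ge cK^{1/\sigma}-K\eps$. Choose $K$ large and then $\eps$ small. Lemma~\ref{qc}(a) yields Lemma~\ref{equiv}(b), and Theorem~\ref{main} gives $(S_\sigma)$.

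Conversely, $(S_\sigma)$ implies $(D_\sigma)$, and $(P_{\sigma'})$ follows from Lemma~\ref{peaks}. Given an arc $I$, choose $\xi$ so that $N=10/|I|$. By \eqref{triv} and $(D_\sigma)$, either $\osc_IG\ge1$ or $\max_I|G|\ge N$. In both cases the left side of $(F_\sigma)$ is at least $1/\xi=(\eps|I|/10)^{1/\sigma}$.\qed

\medskip
We can now justify Remark~\ref{rem}(i). Under the three items quoted there, $\tp$ takes a positive value and has finitely many zeros. It is strictly monotone on each side of each zero, so it has no local maximum near them. The left side of $(P_\sigma)$ therefore vanishes when $|\max_I\tp|$ is small, and $(P_\sigma)$ holds for all $\sigma$. An arc on which $|\tp|$ is small lies near one zero, and at least half of it lies on one side of that zero. So \eqref{H2v} gives $(F_\sigma)$ for $\sigma\le1/p$.

\begin{example}\label{ex}
Let $\ell=1$, $m=2$ and $2<a<3$. Let $\tp\in C^1(\cS)$ be positive except at the angle $\theta=0$, near which
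$$\tp(\theta)=\theta^2+|\theta|^a\sin(1/\theta).$$
Since $\tp$ is comparable to $\theta^2$, $(F_{1/3})$ holds. On arcs near $0$ the left side of $(P_\sigma)$ is at most $2\max_I|\theta|^a$. This order is reached between consecutive zeros of $\sin(1/\theta)$, where $\theta^2$ varies only by $O(|\theta|^3)$. So $(P_\sigma)$ holds exactly for $\sigma\le1-2/a$, and by Corollary~\ref{graph} the same is true of $(S_\sigma)$. If $|\theta|^a$ is replaced by $\theta^2/\log(1/|\theta|)$, then $\varphi$ is still $C^1$ and has no local maximum, but $(S_\sigma)$ fails for all $\sigma>0$.
\end{example}

\section{The analytic case}\label{san}
An analytic function satisfying \eqref{qh} is a polynomial, of degree at most $m$.

\subsection{The best exponent in two variables}
In the next theorem, the existence of some positive exponent is the result of \cite{DH2}. The value $1/m$ was known to be optimal for Maire's example $t(s^2-t^{2\ell})$ \cite{HN}. Estimates for polynomials under sign conditions on coordinate lines are also proved in \cite{LX}, following work of Nourrigat.

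\begin{theorem}\label{poly2}
Let $\varphi$ be a quasihomogeneous polynomial on $\R^2$ without local maximum, vanishing to order exactly $\nu$ at $0$. Put $\sigma_*=1/\nu$ if both $\varphi(1,\cdot)$ and $\varphi(-1,\cdot)$ are quasiconvex, and $\sigma_*=1/m$ otherwise. For $\sigma>0$, $(S_\sigma)$ holds if and only if $\sigma\le\sigma_*$.
\end{theorem}
\begin{proof}
By \eqref{product}, the order of a zero of $\tp$ is the multiplicity of $\varphi$ at that point, which is at most $m$. So \eqref{H2v} holds with $p=m$, and $(S_{1/m})$ follows from Remark~\ref{rem}(i). The test functions $\chi(\xi^{1/\nu}y)e^{\xi\varphi}$ show that $\sigma\le1/\nu$ is necessary. Step 1 of Section~\ref{slarge} shows that $\sigma>1/m$ requires quasiconvexity.

It remains to prove $(S_{1/\nu})$ in the quasiconvex case when $\nu<m$. Then $\ell>1$, and the monomial $t^as^b$ of $\varphi$ with the largest $b$ satisfies $a+b=\nu$ and $b\ge1$. Let $\kappa=\xi^{1/\nu}$ be large. On a vertical interval of length $K/\kappa$, the oscillation of $\xi\varphi$ is at least $c|\kappa t|^aK^b$. If $a=0$, Lemma~\ref{qc}(a) concludes. If $a\ge1$, it gives
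$$\kappa\|u\|_{\{|t|\ge1/\kappa\}}\le C\|d_{\xi\varphi}u\| .$$
In that case the nonzero polynomials $\varphi(\cdot,\pm1)$ vanish at $0$ and have no local maximum there, so they are quasiconvex near $0$. If $|s|\ge1/\kappa$ and $|t|\le2/\kappa$, then $|t||s|^{-1/\ell}\le2\kappa^{1/\ell-1}$ is small. Hence $\varphi(\cdot,s)$ is quasiconvex on $[-2/\kappa,2/\kappa]$. Take $\chi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Lemma~\ref{qc}(a), applied to $\chi(\kappa t)u$ on horizontal lines, extends the estimate to $\{|t|\le1/\kappa\le|s|\}$. Applied to $\chi(\kappa s)u$ on vertical lines, it extends the estimate to the remaining square.
\end{proof}

\subsection{Estimates without loss in any dimension}
\begin{theorem}\label{polyn}
Let $\varphi$ be a quasihomogeneous polynomial on $\R^n$ which takes a positive value.
\begin{enumerate}
\item[\rm(a)] The estimate $(S_0)$ holds.
\item[\rm(b)] For $0<\sigma\le1/m$, $(S_\sigma)$ holds if and only if $\tp$, as a function of $n-1$ local coordinates, satisfies $(S_\sigma)$ near each of its zeros.
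\end{enumerate}
\end{theorem}

We use resolution of singularities \cite{Hi,BM} in the following form. There are a compact analytic manifold $\cS'$ of dimension $n-1$ and an analytic map $\pi:\cS'\to\cS$ which is a diffeomorphism over $\{\tp\ne0\}$, such that, in suitable coordinates $z$ centered at any point, $\tp\circ\pi$ and the Jacobian of $\pi$ are monomials times nonvanishing functions. At a zero of $\tp\circ\pi$ we modify one coordinate so that $\tp\circ\pi=\pm z^a$ with $a\ne0$. Finitely many small coordinate cubes of this kind cover $\pi^{-1}\{|\tp|\le c_0\}$ for some $c_0>0$.

\begin{proof}[Proof of {\rm(a)}]
We prove \eqref{goal} with $\sigma=0$. The unit ball is handled by Lemma~\ref{core}. Outside it put $\rho=e^r$, $v=e^{-\varphi}u$, $W=e^{Qr+2\varphi}$ and $W_1=e^{-2r}W$. For the measure $dr\,d\theta$ on $\{r>0\}$ we have $\int|\nabla_{r,\theta}v|^2W_1\le C\cE(u)$, and $W\le T^2W_1$ on the support of $v$. It is therefore enough to cover $\cS$, up to a null set, by finitely many sets over each of which one of the following holds:
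\begin{align}
\int v^2W&\le C\int|\nabla v|^2W,\label{out}\\
\int v^2W_1&\le C\int|\nabla v|^2W_1+C\|u\|_B^2 .\label{in}
\end{align}
Here $B$ is a fixed ball, to which Lemma~\ref{core} applies.

Over $\{\tp\ge0\}$ we have $\pa_rW\ge QW$. Integration by parts gives $Q\int v^2W\le2\int|v\,\pa_rv|W$, since the boundary term at $r=0$ has the favorable sign. This proves \eqref{out}. Over $\{\tp\le-c_0\}$ we have $\pa_rW_1\le-W_1$ for $r\ge r_0$. The same computation with $W_1$, after cutting off $v$ near $r=r_0$, proves \eqref{in}.

The rest of $\cS$ is covered by the images of those orthants of our cubes $\{|z_i|<\delta\}$ on which $\tp\circ\pi<0$. On such an orthant put $|z_i|=\delta e^{-p_i}$. The map $p\mapsto\theta$ is injective on $(0,\infty)^{n-1}$ and has bounded differential. Its Jacobian is comparable to $e^{-b\cdot p}$, with all $b_i\ge1$, and $\tp=-ce^{-a\cdot p}$. So it suffices to prove \eqref{out} or \eqref{in} on $\Gamma=(0,\infty)^n$, in the variables $(r,p)$, with
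$$W=\exp\big(Qr-b\cdot p-2ce^{mr-a\cdot p}\big),\qquad W_1=e^{-2r}W .$$
Let $\beta=\min_{a_i>0}b_i/a_i$, attained at $i=1$, say.

\emph{Case 1: $Q>m\beta$.} The field $Y=\pa_r+(m/a_1)\pa_{p_1}$ satisfies $YW=(Q-m\beta)W$, and its forward orbits stay in $\Gamma$. Integration by parts along $Y$ gives \eqref{out} as above.

\emph{Case 2: $Q\le m\beta$.} Choose $0<\beta'<\beta$ with $m\beta'>Q-2$. Since $\exp(-2ce^\tau)\le Ce^{-\beta'\tau}$ on $\R$,
$$W_1\le C\exp\big((Q-2-m\beta')r-(b-\beta'a)\cdot p\big).$$
Thus $W_1\mathbf 1_\Gamma$ is integrable, and it is log-concave. Every log-concave probability measure $P$ on $\R^n$ satisfies a Poincar\'e inequality $\operatorname{Var}_P(v)\le C_P\int|\nabla v|^2dP$ \cite{Bo}. Hence
$$\int_\Gamma v^2W_1\le C\int_\Gamma|\nabla v|^2W_1+C\int_{(0,1)^n}v^2W_1,$$
which gives \eqref{in}.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
The local estimates give \eqref{Dsph} by a partition of unity, hence $(S_\sigma)$. This implication does not use analyticity.

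Conversely, $(S_\sigma)$ gives \eqref{Dsph}. By Lemma~\ref{glue}, \eqref{slice} then holds on $\cS$ with $G=\xi\tp$ and $N=\eps\xi^\sigma$ for large $\xi$. It suffices to show that
$$\int|G|u^2\le C\|u\|\,(\|d_Gu\|+\|u\|)\qquad\text{for $u$ supported in }\{|\tp|<c_0\}.$$
Take a partition of unity subordinate to the cubes. In a cube with cutoff $\chi$, choose $i$ with $a_i>0$ and put $Z=\chi a_i^{-1}z_i\pa_{z_i}$. Then $Z(G\circ\pi)=\chi\,G\circ\pi$. The field $Z$ is bounded and tangent to the coordinate hyperplanes, and its divergence for the pulled-back measure is bounded. Integrate by parts on each orthant, as in Lemma~\ref{euler}, and sum.
\end{proof}

\subsection{A homogeneous form of an example of Journ\'e and Tr\'epreau}
We homogenize the polynomial $s^q-t^4-t^2s^4$ of \cite{JT}, with $q=25$.

\begin{proposition}\label{counter}
The polynomial $\varphi(t,s,w)=s^{25}-t^4w^{21}-t^2s^4w^{19}$ has no local extremum, and $(S_\sigma)$ fails for every $\sigma>0$. The same is true when it is regarded as a function on $\R^n$, $n\ge3$.
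\end{proposition}
\begin{proof}
A critical point is a zero of $\varphi$. If $w=0$, then $s=0$. If $w\ne0$, then $\pa_t\varphi=0$ forces $t=0$, and again $s=0$. In both cases $\varphi$ equals $s^{25}$ on the line through the point parallel to the $s$-axis, so the point is not an extremum.

Take $\chi\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and put $u=\chi(t)\chi(\xi^{1/25}s)\chi(w-2)e^{\xi\varphi}$. The region $|t|\le\xi^{-1/4}$, $|s|\le\xi^{-1/8}$ gives $\|u\|^2\ge c\xi^{-3/8}$. For $|s|\le\xi^{-1/25}$ and $1\le w\le3$,
$$\int e^{2\xi\varphi}dt\le C\min(\xi^{-1/4},\xi^{-1/2}s^{-2}).$$
Therefore $\|d_{\xi\varphi}u\|^2\le C\xi^{-3/8}+C\xi^{3/25-1/2}\le C\|u\|^2$. The supports stay in a bounded set, so $(S_\sigma)$ fails. For $n>3$, multiply $u$ by a fixed function of the other variables.
\end{proof}

\subsection{Final remarks}
The theorem of \cite{DH2} thus does not extend to three variables. On the other hand, by Theorem~\ref{polyn}(a), the loss of derivatives found in \cite{JT} never occurs for a quasihomogeneous polynomial without local maximum.

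For $n\ge3$ our results are less complete than in the plane. Condition \eqref{Dsph} is an estimate in $n-1$ variables and not an explicit condition like $(M_\sigma)$, and we have not characterized the exponents $\sigma>1/m$.

\appendix
\section{Removal of the restriction on the support}
We prove Lemma~\ref{glue} by truncating the values of $e^{-G}u$, in the spirit of Maz'ya's truncation method. Since $N\le4|G|$ on $\{|G|\ge N/4\}$, it suffices to show that
$$\|u\|\le10\max\big(N^{-1}\|d_Gu\|,\ \|u\|_{\{|G|\ge N/4\}}\big).$$
Suppose that this fails. Replacing $u$ by a multiple of $|u|$, we may assume
$$u\ge0,\qquad\|u\|=1,\qquad\|d_Gu\|\le N/10,\qquad\|u\|_{\{|G|\ge N/4\}}\le1/10 .$$
Then $\|\nabla u\|\le N+\Lambda$. By Sobolev's inequality, $\|u\|_{L^q}\le C(N+\Lambda)$ for some $q>2$ depending only on $n$. The function $f=e^{-N/4}+u\,\mathbf 1_{\{u\ge e^{N/4}\}}$ therefore satisfies
$$\|f\|\le Ce^{-N/4}+C(N+\Lambda)^{q/2}e^{-(q-2)N/8}.$$
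If $C_n$ is large, then $N\ge1$ and $(1+\Lambda)\|f\|\le1/100$.

Define
$$u_1=e^G\big(\min(e^{-G}u,e^{N/2})-e^{-N/2}\big)_+ .$$
Then $0\le u_1\le u$ and $|d_Gu_1|\le|d_Gu|$ almost everywhere. Moreover:
\begin{itemize}
\item on $\{|G|\le N/4\}$ we have $u-u_1\le f$, because $e^{-G}u>e^{N/2}$ forces $u>e^{N/4}$;
\item on $\{G\le-3N/4\}$ we have $u_1\le e^{-N/4}\le f$;
\item on $\{G\ge3N/4\}$ we have $u_1\le f$, because $u_1>0$ forces $u>e^{N/4}$.
\end{itemize}
Take a Lipschitz function $0\le\psi\le1$, equal to $1$ on $[-\frac34,\frac34]$, supported in $[-\frac78,\frac78]$, with $|\psi'|\le8$. The function $u_2=\psi(G/N)u_1$ is compactly supported in $\{|G|<N\}$, and
$$\|u_2\|\ge\frac9{10}-\|f\|\ge\frac12,\qquad\|d_Gu_2\|\le\frac N{10}+\frac{8\Lambda}N\|f\|\le\frac N5 .$$
This contradicts $\mu(\{|G|<N\},G)\ge N$.\qed

\end{document}
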